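\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem*{restated}{Theorem~\ref{thm:headed}}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\set}[1]{\{#1\}}

\title{A Short Proof of an Upper Bound for the Size of a Trifferent Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of words in $\set{0,1,2}^n$ is \emph{trifferent} if any three of them show all three symbols in some coordinate. Write $T(n)$ for the maximum size of such a set. Bhandari and Khetan sharpened Elias's bound $T(n)\le 2\times(3/2)^n$ to $T(n)\le c\times n^{-2/5}\times(3/2)^n$ by excluding a complete bipartite subgraph from an auxiliary graph and applying the K\H{o}v\'ari--S\'os--Tur\'an theorem. We prove the same bound, with $c=1024$, from averaging and the pigeonhole principle alone. The proof averages over a smaller set of words, for which neither extremal graph theory nor a convexity inequality is needed.
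\end{abstract}

\section{Introduction}

Throughout, $\Sigma=\set{0,1,2}$ and $[n]=\set{1,\ldots,n}$. The symbol of a word $x\in\Sigma^n$ at coordinate $i$ is written $x(i)$.

\begin{definition}[Trifferent codes]
A set $\calC\subseteq\Sigma^n$ is a \textbf{trifferent code} of \textbf{block length} $n$ if any three distinct words $x,y,z\in\calC$ satisfy $\set{x(i),y(i),z(i)}=\Sigma$ for some $i\in[n]$. For $A\subseteq\Sigma^n$, let $T(A)$ be the maximum size of a trifferent code contained in $A$, and put $T(n)=T(\Sigma^n)$.
\end{definition}

The trifference problem asks how fast $T(n)$ grows. Elias~\cite{Elias} proved that $T(n)\le2\times(3/2)^n$, and the first improvement by more than a constant factor is due to Bhandari and Khetan~\cite{BK25}. This note gives a short, self-contained proof of their theorem, with an explicit constant.

\begin{theorem}[Main theorem]\label{thm:main}
For every $n\ge1$,
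\[
T(n)\le 1024\times n^{-2/5}\times(3/2)^n .
\]
\end{theorem}

We first review the earlier work, and then reduce the theorem to a statement that is proved in Section~\ref{sec:headed}.

\subsection*{Perfect Hash Codes}

Trifferent codes are the case $q=3$ of $q$-perfect hash codes, in which the alphabet has $q$ symbols and any $q$ codewords must show all of them in some coordinate. These are also the zero-error codes with list size $q-1$ for the channel that may turn each input symbol into any other symbol~\cite{Elias}. For $q\ge4$ the analogue of Elias's bound can be improved by an exponential factor, as Fredman and Koml\'os~\cite{FK} showed. No such improvement is known for $q=3$.

\subsection*{The Trifference Problem}

K\"orner and Marton~\cite{KM} constructed trifferent codes of size $\Omega((9/5)^{n/4})$. This was recently improved by a polynomial factor by Han, Sun and Ge~\cite{HSG}, and by an exponential factor by Yuan and Zhu~\cite{YZ} and by Bhandari and Khetan~\cite{BK26}. In the other direction, computer searches by Della Fiore, Gnutti and Polak~\cite{DGP} and by Kurz~\cite{Kurz} lowered the constant in Elias's bound, to $0.6937$ for $n\ge10$.

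We know of two earlier proofs that $T(n)=O(n^{-2/5}(3/2)^n)$. The original one~\cite{BK25} averages over translates of the code to reduce to words with exactly three $2$'s. It records these words as edges of a bipartite graph and shows, by repeated use of the pigeonhole principle, that the graph has no $K_{5,2^{21}}$. It then invokes a version of the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}. The second~\cite{BK26} gives the stronger bound $O(n^{-1/2}(3/2)^n)$, which we do not reach here. It compares the binary boxes that contain two codewords with those that contain none, by means of a compatibility constraint on overlapping configurations of six codewords.

We also use words with three $2$'s, but confine one of the $2$'s to a short initial segment.

\begin{definition}[$m$-headed words and codes]
Let $1\le m\le n-2$. Call the first $m$ coordinates the \textbf{head} and the other $n-m$ the \textbf{tail}. A word is \textbf{$m$-headed} if it has exactly one $2$ in the head and exactly two $2$'s in the tail. Let $A_m$ be the set of these words, so that
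\[
|A_m|=m\binom{n-m}{2}2^{n-3}.
\]
A code is $m$-headed if it is contained in $A_m$.
\end{definition}

A bound for codes inside any set of words gives a bound for all codes. This was observed in~\cite[Section~1]{BK25}, and we include the proof.

\begin{lemma}[Averaging over translates]\label{lem:average}
For every nonempty $A\subseteq\Sigma^n$ we have $T(n)\le 3^n\times T(A)/|A|$.
\end{lemma}

\begin{proof}
Let $\calC\subseteq\Sigma^n$ be trifferent. Adding a word $v$ modulo $3$ permutes the symbols in each coordinate, so $\calC+v$ is trifferent too. For each $x\in\calC$ and $y\in A$, exactly one $v$ satisfies $x+v=y$. Hence
\[
|\calC|\times|A|=\sum_{v\in\Sigma^n}|(\calC+v)\cap A|\le3^n\times T(A).\qedhere
\]
\end{proof}

Since $T(\set{0,1}^n)\le2$, the choice $A=\set{0,1}^n$ gives Elias's bound. For $A=A_m$ we use the following estimate.

\begin{theorem}[Bounding $m$-headed codes]\label{thm:headed}
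For $1\le m\le n-2$ we have $T(A_m)\le4\binom{n-m}{2}+5\times(4m)^5$.
\end{theorem}

The idea is to cut the code into disjoint groups of five words that have their tail $2$'s in the same places. The first term counts the words left over. The second counts the grouped words: each group receives one of at most $(4m)^5$ labels, and no label can occur twice. Thus $T(A_m)$ stays $O(n^2)$ until $m^5$ reaches $n^2$, while $|A_m|$ grows in proportion to $m$. This accounts for the saving of $n^{2/5}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n<32$ the claim follows from Elias's bound. For $n\ge32$, take $m=\lfloor n^{2/5}/4\rfloor\ge1$. Theorem~\ref{thm:headed} gives $T(A_m)\le2n^2+5n^2=7n^2$. Also $n^{2/5}/8\le m\le n/32$, so that $\binom{n-m}{2}\ge\frac12(15n/16)^2\ge7n^2/16$. By Lemma~\ref{lem:average},
\[
T(n)\le\frac{8\times7n^2}{m\binom{n-m}{2}}\times(3/2)^n
\le\frac{128}{m}\times(3/2)^n
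\le1024\times n^{-2/5}\times(3/2)^n.\qedhere
\]
\end{proof}

\begin{remark}[Relation to earlier arguments]
Besides Lemma~\ref{lem:average}, we take from~\cite{BK25} the suggestion to try other sets $A$, and the triple of words that gives the contradiction in Section~\ref{sec:headed}, which comes from comparing five words on two coordinates. What we add is the short head and the partition into disjoint groups. They remove the auxiliary graph and the K\H{o}v\'ari--S\'os--Tur\'an theorem, including the count of stars and the convexity step by which that theorem is proved.

Two classical arguments are related, although we use neither as a result. The bound in Theorem~\ref{thm:headed} has the shape of \v{C}ul\'ik's formula~\cite{Culik} for the very unbalanced Zarankiewicz problem. Recording one symbol for each pair in a group parallels Shelah's proof of the grid case of his cube lemma~\cite{Shelah}; see also~\cite{CFLS}.
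\end{remark}

\subsection*{Further Questions}

Does the exponent $1/2$ of~\cite{BK26} have an equally short proof? By Lemma~\ref{lem:average}, it would suffice to show that $T(A_m)=O(n^2)$ for $m=\lfloor\sqrt n\rfloor$. We do not know whether this is true.

\section{Upper bound on the size of \texorpdfstring{$m$}{m}-headed trifferent codes}
\label{sec:headed}

It remains to prove Theorem~\ref{thm:headed}, which reads as follows.

\begin{restated}[Bounding $m$-headed codes]
For $1\le m\le n-2$ we have $T(A_m)\le4\binom{n-m}{2}+5\times(4m)^5$.
\end{restated}

\begin{proof}
Let $\calC\subseteq A_m$ be trifferent. Sort its words into $\binom{n-m}{2}$ classes according to their \emph{tail pair}, the set of the two tail coordinates that hold a $2$. Cut each class arbitrarily into disjoint ordered groups of five, leaving at most four words over. It suffices to show that there are at most $(4m)^5$ groups in all.

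For a group $(x_1,\ldots,x_5)$, let $i_a\in[m]$ be the position of the $2$ in the head of $x_a$. The \emph{label} of the group consists of
\[
\text{the five positions } (i_1,\ldots,i_5)
\qquad\text{and}\qquad
\text{the ten symbols } \bigl(x_a(i_b)\bigr)_{1\le a<b\le5}.
\]
The symbol $x_a(i_b)$ is $2$ if $i_a=i_b$, and is $0$ or $1$ otherwise. So there are at most $m^5\times2^{10}=(4m)^5$ labels.

Suppose that two different groups $(x_1,\ldots,x_5)$ and $(y_1,\ldots,y_5)$ have the same label. Let $S$ and $S'$ be their respective tail pairs, which may overlap or coincide. On the at most two coordinates of $S'\setminus S$, the five words $x_1,\ldots,x_5$ use only $0$ and $1$, so they show at most four patterns. Choose $a<b$ such that $x_a$ and $x_b$ agree on $S'\setminus S$. The words $x_a,x_b,y_a$ are distinct, since the groups are disjoint. However (see Figure~\ref{fig:triple}):
\begin{itemize}
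\item on $S\cup S'$ the words $x_a$ and $x_b$ agree, because both equal $2$ on $S$;
\item at $i_a$ and $i_b$ the words $x_a$ and $y_a$ agree, because the labels are equal;
\item at every other coordinate, none of the three words has a $2$.
\end{itemize}
No coordinate shows all three symbols, which contradicts trifference. Hence different groups have different labels, and there are at most $(4m)^5$ groups.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{c|cc|cc|c}
 & i_a & i_b & S & S'\setminus S & \text{elsewhere}\\ \hline
x_a & 2 & \alpha & 2\,2 & \beta & 0\text{ or }1\\
x_b & * & 2 & 2\,2 & \beta & 0\text{ or }1\\
y_a & 2 & \alpha & * & * & 0\text{ or }1
\end{array}
\]
\caption{The triple produced by a repeated label. Starred entries play no role. If $i_a=i_b$, the first two columns coincide.}
\label{fig:triple}
\end{figure}

\begin{remark}
The intermediate result of~\cite{BK25} for words with three $2$'s also follows. Let $n\ge32$, and take $m$ as in the proof of Theorem~\ref{thm:main}. A uniformly random permutation of the coordinates sends a word with exactly three $2$'s into $A_m$ with probability $m\binom{n-m}{2}/\binom n3$. A trifferent code made of such words therefore has size at most
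\[
\frac{T(A_m)}{m\binom{n-m}{2}}\times\binom n3\le128\times n^{-2/5}\times\binom n3\le22\times n^{13/5}.
\]
\end{remark}

\end{document}
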